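# A Short Proof of the Oracle Inequality for the Projection-Based Lasso in High-Dimensional Semiparametric Selection Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the finite-sample $l_2$-bound of Zhu (2014) for the multi-stage Lasso in semiparametric sample selection models. It covers exact and approximate sparsity, any first-stage estimator, and misspecified second-stage classes. The response is treated as one more regressor, so a single entrywise bound on the Gram matrix of the estimated residuals controls both the score and the curvature of the Lasso. The only probabilistic results imported are textbook concentration inequalities. The rate, the scaling condition and the form of the tail bound are those of the original theorem. Its printed statement needs three amendments, and each is accompanied by a counterexample to the unamended version.

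## 1 Introduction

Outcomes are often observed only for units that select into a sample, and the number of candidate regressors may exceed the size of that sample. In low dimensions, selection bias can be removed parametrically (Heckman, 1979) or semiparametrically (Ahn and Powell, 1993). For high dimensions, Zhu (2014) combines the projection of Robinson (1988) with the Lasso. Zhu (2017) develops this theory for partially linear models, and Zhu, Yu, and Cheng (2017) use it for inference. Müller and van de Geer (2015) analyze a different, jointly penalized estimator.

The model is
$$
y_{1i}=\mathbb I\{w_i^T\theta^*+\epsilon_{1i}>0\},\qquad y_{2i}=y_{1i}(x_i^T\beta^*+\epsilon_{2i}),\qquad \mathbb E(\epsilon_{2i}\mid w_i,x_i,y_{1i}=1)=g(w_i^T\theta^*),
$$
with $\beta^*\in\mathbb R^p$ and $g$ unknown. Throughout, we condition on the selection indicators and number the selected observations $i=1,\dots,n$. Put
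$$
u_i=w_i^T\theta^*,\qquad z_{i0}=y_{2i},\qquad z_{ij}=x_{ij}\ \ (j\ge1),\qquad m_j(u_i)=\mathbb E(z_{ij}\mid u_i).
$$
Let $v_j\in\mathbb R^n$ have entries $z_{ij}-m_j(u_i)$, and let $v$ be the matrix with columns $v_1,\dots,v_p$. With $\eta_i=\epsilon_{2i}-g(u_i)$,
$$
v_0=v\beta^*+\eta,\qquad \mathbb E(v_{ij}\eta_i)=0\quad(1\le j\le p).\tag{1}
$$
The estimator is the Lasso applied to estimates $\hat v_0,\dots,\hat v_p$ of these residuals.

The main result of Zhu (2014) is its Theorem 4.1, with Theorem 4.2 as a regularized variant. It shows that the stochastic error of the nonparametric fits enters the error of the Lasso only through its square. The two proofs use sixteen lemmas (A.1–A.6, A.11, A.12 and B.1–B.8 of the supplement). They treat the nonparametric risk, the restricted eigenvalue and the score separately. They also import a restricted eigenvalue theorem and, in the regularized case, use peeling. Comparisons below refer to this 2014 argument; the supplement to Zhu (2017) was not consulted.

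The present proof rests on one matrix,
$$
H_{jk}=\tfrac1n\big(\hat v_j^T\hat v_k-v_j^Tv_k\big),\qquad 0\le j,k\le p .
$$
By (1), the noise $\eta$ is the combination of $v_0,\dots,v_p$ with coefficients $(1,-\beta^*)$. Estimating the residuals therefore changes the score by a linear function of $H$, and the curvature by a quadratic form in $H$. A single deterministic lemma bounds all entries of $H$. The event on which it does so involves neither the first-stage estimator nor the Lasso. Exact and approximate sparsity are then handled together, and the regularized case takes one more paragraph.

The individual tools are known.

- The Lasso inequality is that of Bickel, Ritov, and Tsybakov (2009) and Negahban et al. (2012).
- Loh and Wainwright (2012) and Datta and Zou (2017) analyze the Lasso through perturbed Gram matrices and cross-products. Zhu (2014) does so for the block $j,k\ge1$ of $H$.
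- Rescaling within star-shaped classes is standard (Wainwright, 2019, Chapter 13).
- Lemma B.2 is Maurey's sampling argument, used for this purpose by Oliveira (2016) and Lecué and Mendelson (2017). Applying the union bound directly to the sampled vectors avoids any net.
- Lemma B.3 is a crude form of a comparison whose sharp constant is due to Zhang (2026). Khribch and Chérief-Abdellatif (2026) also combine it with Gaussian concentration.

The contribution here is the reduction to $H$, the resulting short proof, and the amendments to the statement.

Section 2 gives the identification assumptions and Section 3 the estimator. Section 4 states the results and compares them with the original statement. Section 5 concludes. The main proofs are in Appendix I and the technical lemmas in Appendix II.

## 2 Identification assumptions

**Notation.** The $l_q$-norm is $|\cdot|_q$. On $\mathbb R^n$, write $\langle a,a'\rangle_n=a^Ta'/n$ and $|a|_n^2=\langle a,a\rangle_n$. Functions act on vectors coordinatewise, and $\Delta_S$ is the restriction of $\Delta$ to a set $S$. A variable $X$ is sub-Gaussian with parameter $\sigma$ if $\mathbb Ee^{\nu X}\le e^{\nu^2\sigma^2/2}$ for all $\nu\in\mathbb R$. The covariance matrix of a row of $v$ is $\Sigma_v$. We take $p\ge2$ and $\log p\le n$; the original proof also assumes $n\gtrsim\log p$. Suprema are assumed measurable.

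**Assumption 2.1** (Sampling). The observations are i.i.d. with finite second moments.

**Assumption 2.2** (Sparsity). For some $q\in[0,1]$, $\sum_j|\beta_j^*|^q\le R$, where $0^0=0$.

**Assumption 2.3** (Restricted identifiability). For a set $S$ and numbers $\delta\ge0$ and $\kappa_L>0$, we have $\Delta^T\Sigma_v\Delta\ge\kappa_L|\Delta|_2^2$ whenever
$$
|\Delta_{S^c}|_1\le3|\Delta_S|_1+4|\beta^*_{S^c}|_1\quad\text{and}\quad|\Delta|_2\ge\delta .
$$

**Remark.** Zhu (2014) imposes this on $\mathbb P(y_{1i}=1)\Sigma_v$, which implies the version above.

## 3 Estimation procedures

The first stage supplies any estimate $\hat\theta$, which may depend on all the data. Set $\hat u_i=w_i^T\hat\theta$. For $j=0,\dots,p$, the second stage fits a class $\mathcal F_j$ by least squares,
$$
\hat m_j\in\arg\min_{f\in\mathcal F_j}|z_j-f(\hat u)|_n^2,\tag{2}
$$
or by regularized least squares with a norm $|\cdot|_{\mathcal F_j}$,
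$$
\hat m_j\in\arg\min_{f\in\mathcal F_j}\big\{|z_j-f(\hat u)|_n^2+\lambda_{nj}|f|_{\mathcal F_j}^2\big\}.\tag{3}
$$
With $\hat v_j=z_j-\hat m_j(\hat u)$ and $\hat v=(\hat v_1,\dots,\hat v_p)$, the third stage computes
$$
\hat\beta\in\arg\min_{\beta\in\mathbb R^p}\big\{\tfrac12|\hat v_0-\hat v\beta|_n^2+\lambda|\beta|_1\big\}.\tag{4}
$$

## 4 Main theoretical results

The function $m_j$ lies in a class $\mathcal F_j^*$ that may differ from $\mathcal F_j$. Let $\bar{\mathcal F}_j=\mathcal F_j-\mathcal F_j$.

**Assumption 4.1.** If $h\in\bar{\mathcal F}_j$ and $0\le\alpha\le1$, then $\alpha h\in\bar{\mathcal F}_j$.

**Assumption 4.2.** The entries of $v_0$, and those of $v\omega$ for every unit vector $\omega$, are sub-Gaussian with parameter $\sigma_v$.

**Assumption 4.3.** The entries of $\eta$ are sub-Gaussian with parameter $\sigma_\eta$.

For multiplier vectors $\xi_0,\dots,\xi_p$, the *local complexity* is
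$$
\mathcal G_n(r;\mathcal F_j)=\max_{0\le k\le p}\mathbb E\Big[\sup_{h\in\Omega(r;\mathcal F_j)}|\langle\xi_k,h(u)\rangle_n|\ \Big|\ u\Big],\qquad 
\Omega(r;\mathcal F_j)=\{h\in\bar{\mathcal F}_j:|h(u)|_n\le r\}.
$$

**Assumption 4.4** (Multipliers). One of the following holds.

- **(G)** The $\xi_k$ are standard Gaussian vectors independent of $u$, and given $u$, each $v_{ik}$ is sub-Gaussian with parameter $\sigma_v$. In this case put $\rho=4\sigma_v$.
- **(R)** We have $\xi_k=v_k$. For some $\rho>0$, all $k$, all convex 1-Lipschitz $F$ and all $x>0$,
$$
\mathbb P\big(F(v_k)>\mathbb E[F(v_k)\mid u]+x\mid u\big)\le e^{-x^2/(2\rho^2)}.
$$

**Remark.** These are the two settings of Lemma B.3 in Zhu (2014), which also argues conditionally on $u$. For general sub-Gaussian residuals, that lemma quotes an entropy-based maximal inequality. Entropy integrals bound the Gaussian complexity, so this setting falls under (G). Its special cases, bounded and strongly log-concave residuals, satisfy (R) by Lemma B.1(iii).

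### 4.1 General upper bounds

Let $r_{nj}>0$ be any solution of the *critical inequality*
$$
\mathcal G_n(r_{nj};\mathcal F_j)\le r_{nj}^2/\sigma_v,\tag{5}
$$
and let $t_{nj}\ge r_{nj}$. Both may depend on $u$. With $T_j'=\sup_{f\in\mathcal F_j\cup\mathcal F_j^*}|f(\hat u)-f(u)|_n^2$ and maxima over $0\le j\le p$, define
$$
\begin{aligned}
\mathcal T_1&=\max_j\Big(T_j'\vee\sqrt{T_j'}\Big), &\qquad \mathcal T_2&=\max_jt_{nj}^2,\\
\mathcal T_3&=\max_j\inf_{f\in\mathcal F_j}\big(|f(\hat u)-m_j(\hat u)|_n^2+|f(u)-m_j(u)|_n\big), & \mathcal T_4&=\sigma_v\sigma_\eta\sqrt{\tfrac{\log p}{n}},
\end{aligned}
$$
and $\mathcal T=\mathcal T_1+\mathcal T_2+\mathcal T_3$. Finally, put $\tau=\lambda/\kappa_L$ and $s=R\tau^{-q}$. If $q=0$, let $S$ be the support of $\beta^*$ and $\delta=0$. If $q>0$, let $S=\{j:|\beta_j^*|>\tau\}$.

**Theorem 4.1.** Let Assumptions 2.1, 2.2 and 4.1–4.4 hold, and let the second stage solve (2). There are a universal constant $c$, a constant $b$ depending only on $\sigma_v$, and an event of probability at least
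$$
1-9p^{-2}-\mathbb E\sum_{j=0}^p\exp\Big(-\frac{nt_{nj}^2}{4\rho^2}\Big)\tag{6}
$$
on which the following holds for every $\hat\theta$ and $\lambda$. If Assumption 2.3 holds for $(S,\delta)$, and
$$
\lambda\ge b\,(1+|\beta^*|_1)\,\mathcal T+c\,\mathcal T_4,\tag{7}
$$
$$
R\tau^{-q}\Big(\frac{c\,\sigma_v^4}{\kappa_L}\,\frac{\log p}{n}+b\,\mathcal T\Big)\le\kappa_L,\tag{8}
$$
then every solution of (4) satisfies
$$
|\hat\beta-\beta^*|_2\le\delta\vee14\,R^{1/2}(\lambda/\kappa_L)^{1-q/2}.\tag{9}
$$

For the regularized second stage, fix radii $\bar R_j>0$ and make four changes to the definitions:

- add the constraint $|h|_{\mathcal F_j}\le1$ to $\Omega(r;\mathcal F_j)$;
- multiply the right side of (5) by $\bar R_j$;
- replace $t_{nj}^2$ by $\bar R_j^2t_{nj}^2$ in $\mathcal T_2$ and in (6);
- restrict the infimum in $\mathcal T_3$ to $|f|_{\mathcal F_j}\le\bar R_j$.

**Theorem 4.2.** With these changes, Theorem 4.1 holds for the second stage (3) with $t_{nj}^2\le\lambda_{nj}\le3t_{nj}^2$, provided that for each $j$ either $\bar R_j\ge1$ or $\bar{\mathcal F}_j$ is closed under multiplication by positive scalars.

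**Comments.**

(a) The proof in Zhu (2014) takes $\delta\lesssim R^{1/2}(\lambda/\kappa_L)^{1-q/2}$. With that choice, (9) is the bound (19) of that paper. Condition (8) is its condition (18) with the implicit constant written out. The factor $\sigma_v^4/\kappa_L$ also appears in its Lemma A.3.

(b) We use one bound $\sigma_v$ for all residuals. Keeping separate bounds $\sigma_{v_j}$ in (5) changes only the constant $a$ in Lemma A.1, so that $b$ also depends on $\min_j\sigma_{v_j}$.

(c) In Theorem 4.2, the range of $\lambda_{nj}$ includes the choice $(2+\varsigma)t_{nj}^2$, with small $\varsigma$, made in the original supplement. The proviso makes explicit the rescaling by $\bar R_j$ in its Lemma A.12.

### 4.2 Amendments to the original statement

Theorem 4.1 departs from the printed theorem in three places. The examples are in Section A.5.

**The lower bound on $\lambda$.** The printed condition has $|\beta^*|_1$ in place of $1+|\beta^*|_1$, and no constant in front of $\mathcal T_4$. The original proof produces both, and they do not affect the rate when $|\beta^*|_1\gtrsim1$. Example 1 shows that the theorem is false without the added 1.

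**The multipliers.** The printed complexity of $\mathcal F_j$ uses only the multiplier $v_j$, whereas the original proof applies it to every $v_k$. Example 2 shows that the theorem is false with $v_j$ alone, even for bounded and Gaussian residuals. Zhu, Yu, and Cheng (2017) likewise use generic multipliers.

**Concentration.** With $\xi_k=v_k$, sub-Gaussian tails alone do not give (6) with constants depending only on $\sigma_v$, as Example 3 shows. This reflects the failure of dimension-free convex concentration for sub-Gaussian variables (Huang and Tikhomirov, 2021). In that setting we obtain the same error bound with a logarithmic loss in the exponent.

**Proposition 4.1.** Drop Assumption 4.4 and take $\xi_k=v_k$. Then Theorems 4.1 and 4.2 hold with $\rho^2=32\sigma_v^2\log(np)$ and with $16/p$ subtracted from (6).

## 5 Conclusion

The first two stages affect the Lasso only through the Gram matrix of the $p+1$ estimated residuals. An entrywise bound on that matrix yields the oracle inequality under exact and approximate sparsity, with or without second-stage regularization. Any other second-stage method satisfying the conclusion of Lemma A.2 inherits the same bound.

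## Appendix I: Main proofs

### A.1 Lemmas A.1–A.2

Write $t=\sqrt{\mathcal T_2}$ and $a=6+1/\sigma_v$. Constants $b_0,b_1,b_2$ depend only on $\sigma_v$.

**Lemma A.1** (The event). There is a universal $c_0\ge1$ such that the following hold together with probability at least (6).

(i) $\max_{0\le j\le p}|v_j|_n\le c_0\sigma_v$ and $\max_{1\le j\le p}|\langle v_j,\eta\rangle_n|\le c_0\mathcal T_4$.

(ii) For all integers $2\le N\le n/\log p$ and all $\Delta\in\mathbb R^p$,
$$
\big||v\Delta|_n^2-\Delta^T\Sigma_v\Delta\big|\le c_0\sigma_v^2\sqrt{\frac{N\log p}n}\,\Big(|\Delta|_2^2+\frac{2|\Delta|_1^2}{N-1}\Big).
$$

(iii) For all $0\le j,k\le p$ and all $h\in\bar{\mathcal F}_j$, $\ |\langle v_k,h(u)\rangle_n|\le at\,(t+|h(u)|_n)$.

**Proof.** For (i), apply Bernstein's inequality (Lemma B.1(i)) with $x=3\log p$ to the $2p+1$ averages involved. The failure probability is at most $5p^{-2}$.

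For (ii), apply it with $x=3N\log p$ to $|v\omega|_n^2$, for each of the at most $(2p)^N\le p^{2N}$ sums $\omega$ of $N$ signed coordinate vectors. Lemma B.2 with $M=v^Tv/n-\Sigma_v$ then gives (ii). The failure probability is at most $\sum_{N\ge2}2p^{-N}\le4p^{-2}$.

For (iii), condition on $u$ and write $r=r_{nj}\le t$. The function
$$
Z_j(\xi)=\sup_{h\in\Omega(r;\mathcal F_j)}|\langle\xi,h(u)\rangle_n|
$$
is convex and $r/\sqrt n$-Lipschitz. We claim that
$$
\mathbb P\big(Z_j(v_k)>art\mid u\big)\le e^{-nt^2/(2\rho^2)}.\tag{10}
$$
Under (R), this follows from (5) with a deviation of $rt$. Under (G), the entries of $v_k$ are conditionally independent, so Lemma B.3 lets us replace them one at a time by Gaussians. Together with Lemma B.1(ii) and (5), this gives, for $\nu>0$,
$$
\mathbb E[e^{\nu Z_j(v_k)}\mid u]\le\mathbb E[e^{\nu\rho Z_j(\xi_k)}\mid u]\le\exp\Big(4\nu r^2+\frac{\nu^2\rho^2r^2}{2n}\Big).
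$$
Markov's inequality with $\nu=nt/(\rho^2r)$ gives (10).

Put $y=(p+1)e^{-nt^2/(4\rho^2)}$. By a union bound, $Z_j(v_k)\le ar_{nj}t$ for all $j,k$, except with conditional probability at most
$$
\min(1,y^2)\le y\le\sum_je^{-nt_{nj}^2/(4\rho^2)}.
$$
Finally, for any $h\in\bar{\mathcal F}_j$, the function $rh/(r+|h(u)|_n)$ lies in $\Omega(r;\mathcal F_j)$ by Assumption 4.1. This gives (iii). $\square$

Everything else in the proof of Theorem 4.1 is deterministic.

**Lemma A.2** (The Gram matrix). On the event of Lemma A.1, $\max_{0\le j,k\le p}|H_{jk}|\le b_0\mathcal T$.

**Proof.** Fix $j$ and let $E_j=v_j-\hat v_j=\hat m_j(\hat u)-m_j(u)$. Since $\mathcal T_2>0$, we can choose $f\in\mathcal F_j$ for which the expression defining $\mathcal T_3$ is at most $\mathcal T_2+\mathcal T_3$. For $\phi\in\mathcal F_j$, put
$$
D_\phi=[\phi(\hat u)-\phi(u)]+[f(u)-m_j(u)].
$$
Then $|D_\phi|_n\le\mathcal T$. Also $|f(u)-m_j(u)|_n\le|f(\hat u)-m_j(\hat u)|_n+2\sqrt{T_j'}\le3\sqrt{\mathcal T}$, so $|D_\phi|_n\le4\sqrt{\mathcal T}$.

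We have $E_j=h(u)+D_{\hat m_j}$ with $h=\hat m_j-f\in\bar{\mathcal F}_j$. Parts (iii) and (i) of Lemma A.1 therefore give, for every $k$,
$$
|\langle v_k,E_j\rangle_n|\le a\sqrt{\mathcal T}\big(5\sqrt{\mathcal T}+|E_j|_n\big)+c_0\sigma_v\mathcal T\le b_1\big(\mathcal T+\sqrt{\mathcal T}\,|E_j|_n\big).\tag{11}
$$
Comparing $\hat m_j$ with $f$ in (2) gives $|v_j-E_j|_n^2\le|v_j-D_f|_n^2$. Expanding, and using (11) with $k=j$,
$$
|E_j|_n^2\le2\langle v_j,E_j\rangle_n-2\langle v_j,D_f\rangle_n+|D_f|_n^2\le b_2\big(\mathcal T+\sqrt{\mathcal T}\,|E_j|_n\big).\tag{12}
$$
Hence $|E_j|_n\le(b_2+1)\sqrt{\mathcal T}$ for every $j$. By this bound and (11), each term of
$$
H_{jk}=\langle E_j,E_k\rangle_n-\langle v_j,E_k\rangle_n-\langle v_k,E_j\rangle_n
$$
is at most a constant multiple of $\mathcal T$ in absolute value. $\square$

### A.2 Theorem 4.1

**Proof.** Work on the event of Lemma A.1, with $b=256b_0$ and $c=3(516c_0)^2$. Let $\Delta=\hat\beta-\beta^*$. By Assumption 2.2, for every $q\in[0,1]$,
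$$
|S|\le s,\qquad|\beta^*_{S^c}|_1\le s\tau .
$$

*The score.* Let $\gamma=(1,-\beta^*)$, indexed by $0,\dots,p$. Then $\hat v_0-\hat v\beta^*=\sum_k\gamma_k\hat v_k$, and $\eta=\sum_k\gamma_kv_k$ by (1). For $1\le j\le p$, Lemmas A.1(i) and A.2 and condition (7) give
$$
|\langle\hat v_j,\hat v_0-\hat v\beta^*\rangle_n|=|\langle v_j,\eta\rangle_n+(H\gamma)_j|\le c_0\mathcal T_4+b_0(1+|\beta^*|_1)\mathcal T\le\lambda/2 .
$$
Comparing $\hat\beta$ with $\beta^*$ in (4) now yields
$$
0\le|\hat v\Delta|_n^2\le\lambda|\Delta|_1+2\lambda(|\beta^*|_1-|\hat\beta|_1)\le\lambda\big(3|\Delta_S|_1-|\Delta_{S^c}|_1+4|\beta^*_{S^c}|_1\big).\tag{13}
$$

If $s<1$, then $S$ is empty and (13) gives $|\Delta|_2\le|\Delta|_1\le4s\tau\le4\sqrt s\,\tau$. This proves (9), because $\sqrt s\,\tau=R^{1/2}(\lambda/\kappa_L)^{1-q/2}$.

So assume $s\ge1$ and $|\Delta|_2>\delta\vee\sqrt s\,\tau$, since otherwise (9) holds. By (13), Assumption 2.3 applies to $\Delta$. In particular $\kappa_L\le\sigma_v^2$. Both $|\Delta_S|_1$ and $|\beta^*_{S^c}|_1$ are at most $\sqrt s\,|\Delta|_2$, so (13) also gives
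$$
|\Delta|_1\le8\sqrt s\,|\Delta|_2,\qquad|\hat v\Delta|_n^2\le7\lambda\sqrt s\,|\Delta|_2.\tag{14}
$$

*The curvature.* Take $N=\lceil s\rceil+1\le3s$. By (8), $N\le n/\log p$. Lemmas A.1(ii) and A.2, with (14) and (8), give
$$
|\hat v\Delta|_n^2\ge|v\Delta|_n^2-b_0\mathcal T|\Delta|_1^2\ge\Big(\kappa_L-129\,c_0\sigma_v^2\sqrt{\tfrac{3s\log p}n}-64\,b_0s\mathcal T\Big)|\Delta|_2^2\ge\frac{\kappa_L}2|\Delta|_2^2 .
$$
Combining this with (14) gives $|\Delta|_2\le14\sqrt s\,\tau$. $\square$

### A.3 Theorem 4.2

**Proof.** Keep $t=\sqrt{\mathcal T_2}$ and $r=r_{nj}$. Since $\bar R_jr\le t$, the proof of (10) and the union bound are unchanged. Put $\|h\|=|h(u)|_n+r|h|_{\mathcal F_j}$. If $\bar R_j\ge1$, then $r\le t$ and we rescale $h$ by $r/(r+\|h\|)$. Otherwise we rescale a nonzero $h$ by $r/\|h\|$. In both cases Lemma A.1(iii) holds with $\|h\|$ in place of $|h(u)|_n$.

In Lemma A.2, choose $f$ with $|f|_{\mathcal F_j}\le\bar R_j$ and put $A^2=|E_j|_n^2+\lambda_{nj}|\hat m_j|_{\mathcal F_j}^2$. Then $r|\hat m_j-f|_{\mathcal F_j}\le A+t$, so (11) holds with $A$ in place of $|E_j|_n$ and a larger $b_1$. Comparing $\hat m_j$ with $f$ in (3) adds $\lambda_{nj}|f|^2_{\mathcal F_j}\le3\mathcal T$ to the middle of (12), and puts $A^2$ on its left. Thus $A^2\le b_2(\mathcal T+\sqrt{\mathcal T}A)$ with a larger $b_2$. Lemma A.2 follows as before, and Section A.2 applies unchanged. $\square$

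### A.4 Proposition 4.1

**Proof.** Only (10) needs attention. Let $B=\rho/2$, $v'_{ik}=v_{ik}\mathbb I\{|v_{ik}|\le B\}$ and $v_k''=v_k-v_k'$. We have $\mathbb P(|v_{ik}|>B)\le2(np)^{-4}$ and $\mathbb Ev_{ik}^4\le16\sigma_v^4$. By Cauchy–Schwarz, $\mathbb E|v_k''|_n^2\le6\sigma_v^2(np)^{-2}$.

By Markov's inequality and a union bound, outside an event of probability $16/p$ we have $v_k=v_k'$ and $\mathbb E[|v_k''|_n^2\mid u]\le\sigma_v^2/n$ for all $k$. We may assume $t\ge\sigma_v/\sqrt n$, since otherwise the quantity $y$ in Lemma A.1 exceeds 1. For such $u$,
$$
\mathbb E[Z_j(v_k')\mid u]\le\mathbb E[Z_j(v_k)\mid u]+r\sigma_v/\sqrt n\le(1/\sigma_v+1)\,rt .
$$
Lemma B.1(iii) now gives (10) for $v_k'$. $\square$

### A.5 Examples 1–3

These examples are not used in the proofs above. In each of them, all units are selected, $u_i$ is uniform on $(0,1)$, $\hat\theta=\theta^*$, $\eta=0$, $q=0$, $R=1$ and $p=n\to\infty$. Regressors not mentioned are zero, and classes not mentioned are $\{0\}$. The $\varepsilon_i$ are random signs independent of everything else. Take $\lambda$ as small as the version under discussion permits.

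**Example 1.** Fix a small $\alpha>0$ and let $g(y)=\alpha\,\mathrm{sign}(y-\frac12)$, $\beta^*=0$, $x_{i1}=\varepsilon_i+g(u_i)$ and $t_{nj}=\alpha$. Then $\mathcal T=O(\alpha)$, so the scaling condition holds with $\kappa_L=1$. Without the added 1 in (7), $\lambda$ and the claimed error bound tend to zero. However, $\hat\beta_1\to\alpha^2/(1+\alpha^2)$ in probability.

**Example 2.** Fix a large $K$. Let $x_{i2}$ be standard Gaussian and independent of $u_i$, and put $\pi=\mathbb P(|x_{i2}|>K)$. Let $x_{i1}=2\,\mathrm{sign}(x_{i2})$ if $|x_{i2}|>K$, and $x_{i1}=\varepsilon_i$ otherwise. Take $y_{2i}=x_{i1}$, so $\beta^*=(1,0,\dots,0)$, and
$$
\mathcal F_1=\Big\{f:\textstyle\sum_y|f(y)|\le n\pi/2\Big\}.
$$
We may take $\sigma_v=3$, $\sigma_\eta=1$ and $\kappa_L=1/20$, and $\mathcal T_1=\mathcal T_3=0$. With $v_1$ as the only multiplier, the complexity of $\mathcal F_1$ is at most $2\pi$. So $t_{nj}^2=6\pi$ is admissible, and both $\lambda$ and the claimed error bound are $O(\pi)+o(1)$, uniformly in $K$.

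With probability tending to one, $|v_2|_n\le2$ and at least $n\pi/2$ indices have $|x_{i2}|>K$. The fit $E_1$ is the projection of $v_1$ on an $l_1$-ball. It spreads mass $n\pi/2$ evenly over those indices, with the signs of $x_{i2}$. Hence $\langle v_2,E_1\rangle_n\ge K\pi/2$. The optimality condition for $\hat\beta_2$ is $|\langle v_2,E_1-\hat v\Delta\rangle_n|\le\lambda$, and $|\hat v\Delta|_n\le4|\Delta|_2$. Thus $8|\Delta|_2\ge K\pi/2-\lambda$, which contradicts the claimed bound for large $K$.

**Example 3.** Let $L=\log n$ and $N=\lceil\sqrt L\,\rceil$. Independently of $u_i$, let $x_{i1}=\varepsilon_i\sqrt L$ with probability $1/n$, and $x_{i1}=\varepsilon_i$ otherwise. Then $\mathbb Ee^{x_{i1}^2}\le e+1$, so $\sigma_v$ is bounded. Take $y_{2i}=x_{i1}$, $\kappa_L=1/10$ and $\sigma_\eta=1/n$, and let $\mathcal F_0$ consist of the functions supported on at most $N$ points.

With $\xi_k=v_k$, we have $\mathcal G_n(r;\mathcal F_0)\le r\sqrt{(2N+L)/n}$. So $t_{nj}^2=L^{5/4}/n$ is admissible for large $n$. Constants depending only on $\sigma_v$ would then give an error $O(L^{5/4}/n)$, except with polynomially small probability.

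However, exactly $N$ of the $|x_{i1}|$ equal $\sqrt L$ with probability at least $N^{-N}/e=n^{-o(1)}$. On that event, $\hat m_0$ interpolates those $N$ points, and
$$
|\hat\beta_1-1|\ge\frac{|E_0|_n^2}{|v_1|_n^2}\ge\frac{L^{3/2}}{2n}.
$$

## Appendix II: Technical lemmas and the proofs

**Lemma B.1** (Quoted inequalities).

(i) Let $(X_i,Y_i)$ be i.i.d. pairs, with $X_i$ and $Y_i$ sub-Gaussian with parameters $\sigma_X$ and $\sigma_Y$. For a universal $c_1$ and $0<x\le3n$,
$$
\mathbb P\Big(\Big|\tfrac1n\textstyle\sum_iX_iY_i-\mathbb EX_1Y_1\Big|>c_1\sigma_X\sigma_Y\sqrt{x/n}\Big)\le2e^{-x}
$$
(Vershynin, 2018, Lemma 2.7.7 and Theorem 2.8.1).

(ii) If $\xi$ is a standard Gaussian vector and $F$ is $L$-Lipschitz, then $\mathbb Ee^{\nu(F(\xi)-\mathbb EF(\xi))}\le e^{\nu^2L^2/2}$ (Boucheron, Lugosi, and Massart, 2013, Theorem 5.5).

(iii) Let $F$ be convex and 1-Lipschitz. Then $\mathbb P(F(X)>\mathbb EF(X)+x)\le e^{-x^2/(2\rho^2)}$ if $X$ has independent entries in intervals of length $\rho$ (ibid., Theorem 6.10). The same holds if $X$ has a density $e^{-\psi}$ with $\psi(y)-|y|_2^2/(2\rho^2)$ convex (Ledoux, 2001, Chapter 2).

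**Lemma B.2** (Sampling). Let $M$ be a symmetric $p\times p$ matrix and $N\ge2$. Suppose $|\omega^TM\omega|\le\epsilon|\omega|_2^2$ for every sum $\omega$ of $N$ signed coordinate vectors $\pm\mathbf e_j$, with repetitions allowed. Then for all $\Delta$,
$$
|\Delta^TM\Delta|\le\epsilon\Big(|\Delta|_2^2+\frac{2|\Delta|_1^2}{N-1}\Big).
$$

**Proof.** Taking $\omega=N\mathbf e_j$ shows $|M_{jj}|\le\epsilon$. By homogeneity, assume $|\Delta|_1=1$. Let $\omega$ be the sum of $N$ independent vectors, each equal to $\mathrm{sign}(\Delta_j)\mathbf e_j$ with probability $|\Delta_j|$. Then
$$
\mathbb E\,\omega^TM\omega=N(N-1)\Delta^TM\Delta+N\sum_j|\Delta_j|M_{jj},\qquad\mathbb E|\omega|_2^2=N(N-1)|\Delta|_2^2+N .
$$
Substitute these into $|\mathbb E\,\omega^TM\omega|\le\epsilon\,\mathbb E|\omega|_2^2$. $\square$

**Lemma B.3** (Comparison). Let $X$ be sub-Gaussian with parameter $\sigma$, and let $\zeta$ be standard Gaussian. Then $\mathbb E\varphi(X)\le\mathbb E\varphi(4\sigma\zeta)$ for every convex $\varphi:\mathbb R\to\mathbb R$.

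**Proof.** Assume $\sigma=1$, and note that $\mathbb EX=0$. A convex function is an affine function plus a nonnegative mixture of the functions $y\mapsto(\pm y-x)_+$ with $x\ge0$. The hypothesis is symmetric in $\pm X$, so it suffices to treat $(y-x)_+$.

Using $y_+\le e^{\nu y-1}/\nu$ with $\nu=1+x$ gives $\mathbb E(X-x)_+\le e^{-(1+x^2)/2}$. On the other hand, $(y+x/4)^2/2\le y^2+x^2/16$, so
$$
\mathbb E(4\zeta-x)_+=\frac4{\sqrt{2\pi}}\int_0^\infty y\,e^{-(y+x/4)^2/2}\,dy\ge\sqrt{2/\pi}\;e^{-x^2/16}\ge e^{-(1+x^2)/2}.\qquad\square
$$
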